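\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{The Order of Magnitude of Multicolor Ramsey Numbers\\
for $K_{2,t}$ Versus Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_k(K_{2,t};K_m)$ be the least $n$ for which every $(k+1)$-coloring of the edges of $K_n$ has a
$K_{2,t}$ in one of the first $k$ colors or a $K_m$ in the last. For each fixed $k\ge2$ we prove that
\[
  r_k(K_{2,t};K_m)=\Theta\left(mt+\frac{m^2t}{\log^2(mt)}\right)
\]
uniformly over all $t\ge2$ and $m\ge3$. The same holds for $k=1$ when $m\le2^t$. This sharpens both
the lower and the upper bounds of Lenz and Mubayi. The lower bound comes from counting independent
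sets in an algebraic graph. The upper bound rests on a new estimate for the independence number of a
graph in terms of the moments of its codegrees.
\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $r_k(H;G)$ be the least $n$ such that, however the edges of $K_n$ are
colored with $k+1$ colors, one of the first $k$ colors contains $H$ or the last contains $G$. Alon
and R\"odl~\cite{AR} estimated many of these numbers by superimposing random copies of a graph with
few independent sets. For fixed $t$ and $k\ge3$ they found that $r_k(K_{2,t};K_m)$ has order
$m^2/\log^2m$. For $k=2$ they left a gap of $\log^2m$, which was recently closed by Yang~\cite{Y}
and independently by Quintero (see \cite[Section~1]{Y}).

Lenz and Mubayi~\cite{LM} considered the problem when $t$ is also allowed to grow. Their main
theorem consists of the third and fourth rows of Table~\ref{known}. Here $a\ll b$ means $a\le Cb$
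with $C$ depending at most on $k$, and logarithms without a base are natural.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & range & bound & source\\ \hline
$k\ge1$ & all $m,t$ & $mt\ll r\ll m^2t/\log^2m$ & \cite{LM}\\ \hline
$k\ge1$ & $\log^2t\le m\le2^t$ & $r\gg m^2t/\log^2(mt)$ & \cite{LM}\\ \hline
$k=2$ & $m\ge128\log^2t$ & $r\gg m^2t/\log^4(mt)$ & \cite{LM}\\ \hline
$k\ge3$ & $m\ge16k\log t$ & $r\gg m^2t/\log^2(mt)$ & \cite{LM}\\ \hline
$k=2$ & all $m,t$ & $r\gg m^2/\log^2m$ & \cite{Y}\\ \hline
$k=1$ & $t\ge2^{2^{10m}}$ & $r=(m-1)(t+1)+1$ & \cite{FHW}\\ \hline
\end{tabular}
\caption{Earlier results on $r=r_k(K_{2,t};K_m)$.}\label{known}
\end{table}

Lenz and Mubayi asked which of their bounds are correct, and in particular whether the denominator
should be $\log^2m$ or $\log^2(mt)$. When $t$ is much larger than $m$, this is a question about
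independent sets in graphs with small codegrees. Suppose an $n$-vertex graph has maximum degree
$\Delta$ and maximum codegree $\zeta\Delta$. Campos, Jenssen, Michelen, and
Sahasrabudhe~\cite{CJMS} found an independent set of order $n\log\Delta/\Delta$ when $\zeta$ is at
most a small multiple of $\log^{-7}\Delta$. Bradshaw, Dhawan, Methuku, and Wigal~\cite{BDMW} proved
coloring theorems of this type, as a step toward a conjecture of Vu~\cite{V}. The present problem
requires sharp bounds, for dense graphs, when $\zeta$ is of order $1/\log\Delta$ and larger.

\section{Results}

Our main theorem answers the question for every $k\ge2$, with no condition relating $m$ and $t$.

\begin{thm}\label{main}
Let $k\ge1$, $t\ge2$, and $m\ge3$ be integers. If $k\ge2$, or if $m\le2^t$, then
\[
  mt+\frac{m^2t}{\log^2(mt)}\ \ll\ r_k(K_{2,t};K_m)\ \ll\ mt+\frac{m^2t}{\log^2(mt)}.
\]
The upper bound also holds when $k=1$ and $m>2^t$.
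\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
& $m\le\log^2t$ & $\log^2t\le m\le2^t$ & $m>2^t$\\ \hline
$k=1$ & $\Theta(mt)$ & $\Theta(m^2t/\log^2(mt))$ & $O(m^2t/\log^2m)$\\ \hline
$k\ge2$ & $\Theta(mt)$ & $\Theta(m^2t/\log^2(mt))$ & $\Theta(m^2t/\log^2m)$\\ \hline
\end{tabular}
\caption{The order of $r_k(K_{2,t};K_m)$ given by Theorem~\ref{main}.}\label{new}
\end{table}

The one cell of Table~\ref{new} that we do not settle contains the two-color problem $r(C_4,K_m)$.
The upper bound in all six cells comes from the following statement.

\begin{thm}\label{upper}
If an $n$-vertex graph $G$ is the union of $k$ graphs, each $K_{2,t}$-free, then
\[
  \alpha(G)\gg\min\left\{\frac nt,\ \sqrt{\frac nt}\,\log n\right\}.
\]
\end{thm}

Indeed, if $n\ge C(mt+m^2t/\log^2(mt))$ with $C\ge1$, then $\log n\ge\log(mt)$ and the minimum is at
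least $\sqrt C\,m$. For large $C$, the union of the first $k$ colors therefore has an independent
$m$-set.

Since $r_k$ increases with $k$, three constructions give the lower bound. The disjoint union of
$m-1$ copies of $K_{t+1}$ shows that $r_1(K_{2,t};K_m)>(m-1)(t+1)$. The second construction is the
random graph, as in~\cite{LM}.

\begin{prop}[Lenz and Mubayi]\label{random}
If $m\le2^t$, then $r_1(K_{2,t};K_m)\gg m^2t/\log^2(mt)$.
\end{prop}

The third is algebraic, and adds the correct dependence on $t$ to the bound of Yang and Quintero.

\begin{thm}\label{algebraic}
If $m>2^t$, then $r_2(K_{2,t};K_m)\gg m^2t/\log^2m$.
\end{thm}

We follow Yang's counting scheme. Yang's spectral theorem assumes degree at most $\sqrt n$, whereas
our graphs have degree about $\sqrt{nt}$, so we give a direct proof. (We know Quintero's counting
theorem only through the account in~\cite{Y}; it may also apply to these graphs.)

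When $n/t$ exceeds a large power of $\log n$, Theorem~\ref{upper} follows quickly
from~\cite{BDMW}. The remaining range contains the left column of Table~\ref{new} and the transition
at $m=\log^2t$. For this range we use the next theorem, which is the main new ingredient of the
paper. We write $N[y]$ for the closed neighborhood of $y$ and $\|X\|_i=(\E|X|^i)^{1/i}$.

\begin{thm}\label{moments}
For every $0<\kappa\le1$ there is $c>0$ with the following property. Let $y$ and $z$ be independent
uniform vertices of an $n$-vertex graph $G$, and let $X=|N[y]\cap N[z]|/n$. Suppose that
$0<\gamma<1$ and that
\begin{itemize}
\item $\|X\|_i\le i\gamma$ for every even $i\ge2$,
\item $\|X\|_K\le\gamma$ for $K=\gamma^{-\kappa}$.
\end{itemize}
Then $\alpha(G)\ge c/\gamma$.
\end{thm}

Theorem~\ref{moments} is proved in Section~\ref{secmoments}, and Section~\ref{secopen} lists some
remaining questions.

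\section{The Ramsey Numbers $r_k(K_{2,t};K_m)$}

This section deduces Theorem~\ref{upper} from Theorem~\ref{moments}, and then proves
Proposition~\ref{random} and Theorem~\ref{algebraic}.

\subsection{The upper bound}

\begin{thm}[Bradshaw, Dhawan, Methuku, and Wigal~\cite{BDMW}]\label{bdmw}
Fix $s\ge2$ and let $\Delta$ be sufficiently large. If $G$ has maximum degree at most $\Delta$, and
any $s$ distinct vertices have at most $\Delta/\log^{16s}\Delta$ common neighbors, then
$\chi(G)\le2\Delta/\log\Delta$.
\end{thm}

We also need the graph norm of $K_{2,i}$ (see Hatami~\cite{H}). For nonnegative weights $w$ on a
finite set $V$, put $\langle f,g\rangle_w=\sum_sw_sf(s)g(s)$. If $M$ is a real $V\times V$ matrix
with rows $M_y$ and $i$ is even, define
\begin{equation}\label{norm}
\|M\|_{i,w}^{2i}=\sum_{y,z}w_yw_z\langle M_y,M_z\rangle_w^i
=\sum_{s_1,\dots,s_i}w_{s_1}\cdots w_{s_i}\Big(\sum_yw_yM_y(s_1)\cdots M_y(s_i)\Big)^2.
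\end{equation}
The first form increases with the weights attached to $y$ and $z$, and the second with the weights
attached to $s_1,\dots,s_i$. So $\|M\|_{i,w}$ is increasing in $w$, even if $M$ has negative entries.
The same expansion and Cauchy--Schwarz give
$\sum_{y,z}w_yw_z\langle M_y,M'_z\rangle_w^i\le\|M\|_{i,w}^i\|M'\|_{i,w}^i$. By Minkowski's
inequality, $\|\cdot\|_{i,w}$ therefore satisfies the triangle inequality. Finally, $|M|\le M'$
implies $\|M\|_{i,w}\le\|M'\|_{i,w}$, where absolute values and inequalities of matrices are
entrywise.

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $n/t$ is large. Each of the $k$ graphs has at most $\sqrt t\,n^{3/2}$ edges by
the K\H{o}v\'ari--S\'os--Tur\'an theorem. Delete the vertices of degree more than $4k\sqrt{nt}$, of
which there are at most $n/2$, and let $n$ now denote the number that remain. With $p=\sqrt{t/n}$
and $L=\log n$, the maximum degree is at most $\Delta=6kpn$.

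Suppose first that $p\le L^{-17(k+1)}$. A common neighbor of $k+1$ vertices is joined to two of them
in the same one of the $k$ graphs. Hence any $k+1$ vertices have at most
$k^3t\le\Delta/\log^{16(k+1)}\Delta$ common neighbors. Since $\Delta\ge\sqrt n$, Theorem~\ref{bdmw}
gives $\alpha(G)\gg L/p$.

Now suppose that $p>L^{-17(k+1)}$, and let $\mu$ be the uniform probability measure on the
vertices. If $M$ is the identity matrix or the adjacency matrix of one of the $k$ graphs, then
separating the pairs with $y=z$ gives $\|M\|_{i,\mu}^{2i}\le p^{2i}+(6kp)^i/n$. By the triangle
inequality, the variable $X$ of Theorem~\ref{moments} satisfies
\begin{equation}\label{Xbound}
\|X\|_i\le(k+1)^2\big(p^2+6kp\,e^{-L/i}\big)\qquad\text{for even }i.
\end{equation}
Put $\gamma=7k(k+1)^2\max\{p^2,p/L\}<1$. Since $e^{-L/i}\le i/L$, we have $\|X\|_i\le i\gamma$. For
even $i\le\sqrt L$ we have $e^{-L/i}\le1/L$, so $\|X\|_i\le\gamma$. If $\kappa=1/(136(k+1))$, then
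$\gamma^{-\kappa}\le p^{-2\kappa}\le L^{1/4}$. Both hypotheses of Theorem~\ref{moments} hold, and so
$\alpha(G)\gg\min\{p^{-2},L/p\}$.
\end{proof}

\subsection{The random graph}

\begin{proof}[Proof of Proposition~\ref{random}]
Let $n=\lfloor cm^2t/\log^2(mt)\rfloor$ for a small constant $c>0$. By the disjoint cliques
construction we may assume $n\ge mt$. Take $G(n,p)$ with $p=e^{-4}\sqrt{t/n}$. Since $n\le ce^{3t}$,
the expected number of copies of $K_{2,t}$ is at most $n^2\binom ntp^{2t}\le n^2e^{-7t}<1/2$. Also
$p(m-1)/2\ge3\log(mt)$ and $n\le(mt)^2$. So the expected number of independent $m$-sets is at most
$(ne^{-p(m-1)/2})^m<1/2$.
\end{proof}

\subsection{An algebraic lower bound}

We now prove Theorem~\ref{algebraic}. We may assume that $m$ is large. Choose powers of two $s$ and
$q$ with
\[
  \frac t2\le s<t,\qquad\frac{ms}{2\cdot10^4\log m}\le q\le\frac{ms}{10^4\log m}.
\]
Then $q\le m$ and $s\le2\log q$. Our graph is a variant of those in \cite{F,LM}. Let $T$ be an
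additive subgroup of $\mathbb F_q$ of order $s$. On $V=(\mathbb F_q/T)\times\mathbb F_q$, join
$(a,x)$ to $(b,y)$ when $xy$ lies in the coset $a+b$. In this subsection the adjacency matrix $A$,
the neighborhoods $N(v)$, and the degrees $d_U(v)=|N(v)\cap U|$ include loops, while $G$ is the
graph with its loops removed. Put
\[
  n=|V|=q^2/s,\qquad p=q/n,\qquad P=\sqrt q/p.
\]

Every vertex has degree $q$. A common neighbor $(b,y)$ of distinct vertices $(a,x)$ and $(a',x')$ is
determined by a solution $y$ of $(x-x')y\in a-a'$. There are $s$ solutions if $x\ne x'$ and none
otherwise, so $G$ is $K_{2,t}$-free. If $J$ is the all-ones matrix, it also follows that
$(A-pJ)^2=qI-sE$, where $E$ is block diagonal with all-ones blocks. Thus $A-pJ$ has operator norm at
most $\sqrt q$. For nonempty $U\subseteq V$ this gives
\begin{equation}\label{expand}
\sum_v\Big(\frac{d_U(v)}{p|U|}-1\Big)^2\le\frac{P^2}{|U|},
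\qquad\text{and hence}\qquad
\Big|\Big\{v:d_U(v)<\frac{p|U|}2\Big\}\Big|\le\frac{4P^2}{|U|}.
\end{equation}
Call $U$ \emph{sparse} if $G[U]$ has maximum degree at most $p|U|/40$. By \eqref{expand}, a sparse
set has at most $2P$ vertices.

We use the following standard consequence of Finner's inequality~\cite{Fi}. Let $S$ be a sum of
indicators that are functions of independent random variables, each variable affecting at most $s$
of them. Then the moment generating function of $S/s$ is at most that of a Poisson variable with the
same mean. In particular, for $a,\eta>0$,
\begin{equation}\label{chernoff}
\begin{aligned}
\Pr(S\le a-\eta)&\le e^{-\eta^2/(2sa)}&&\text{if }\E S\ge a,\\
\Pr(S\ge a+\eta)&\le e^{-\eta^2/(2s(a+\eta))}&&\text{if }\E S\le a.
\end{aligned}
\end{equation}
The next lemma takes the place of \cite[Lemma~3.1]{Y}. We locate a sparse set by counting the
neighborhoods that a small sample misses, a test in the spirit of~\cite{O1}.

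\begin{lemma}\label{locate}
For each integer $z\ge\log\log q$ there is a family $\mathcal C_z$ of at most $n^{50z/p}$ subsets of
$V$, each of size at most $Pe^{12z}$, such that every sparse set $U$ with $|U|\ge Pe^{-z}$ meets some
member of $\mathcal C_z$ in at least $Pe^{-8z}$ vertices.
\end{lemma}

\begin{proof}
If $e^{12z}\ge\sqrt q=n/P$, take $\mathcal C_z=\{V\}$. Assume otherwise. For $Q\subseteq V$, let
$S_v$ count the vertices of $N(v)$ with no neighbor in $Q$. Let $\mathcal C_z$ consist of those sets
$\{v:S_v\le a\}$ which have size at most $Pe^{12z}$, where $|Q|\le40z/p$ and $a\in\{0,\dots,q\}$.
There are at most $n^{50z/p}$ of them.

Given $U$, put each of its vertices into $Q$ independently with probability $1-e^{-20z/(p|U|)}$.
Write $x_u=d_U(u)/(p|U|)$. The probability that $u$ has no neighbor in $Q$ is
$\psi(u)=e^{-20zx_u}$. Hence $\E S_v=a_0+\xi(v)$, where $a_0=p\sum_u\psi(u)$ and $\xi=(A-pJ)\psi$. By
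\eqref{expand},
\[
  a_0\le qe^{-10z}+4\sqrt q\,e^z\le2qe^{-10z}.
\]
Let $\eta=\sqrt q\,e^{-2z}/16$. The matrix $A-pJ$ annihilates constant vectors, and
$|\psi(u)-e^{-20z}|\le20z|x_u-1|$. So \eqref{expand} gives
\begin{equation}\label{xibound}
\sum_v\xi(v)^2\le400z^2qPe^z\le\eta^2Pe^{6z}.
\end{equation}
On the other hand, since $\sum_u(x_u-1)=0$,
\[
\frac1{|U|}\sum_{v\in U}\xi(v)=p\sum_u(x_u-1)\big(\psi(u)-e^{-20z}\big)
\le-\tfrac12p|U|e^{-z}\le-8\eta.
\]
Here we used that no term of the middle sum is positive and that $x_u\le1/20$ for $u\in U$. Let
$U'=\{v\in U:\xi(v)\le-4\eta\}$. Then $\sum_{v\in U'}|\xi(v)|\ge4\eta|U|$, so \eqref{xibound} and
Cauchy--Schwarz give $|U'|\ge Pe^{-8z}$.

Let $Y=\{v:S_v\le a_0-2\eta\}$. A vertex other than $v$ affects at most $s$ of the indicators in
$S_v$. If $v\notin U$ and $\xi(v)\ge-\eta$, then \eqref{chernoff} shows that $v\in Y$ with
probability at most
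\[
  \exp\big(-\eta^2/(2sa_0)\big)\le\exp\big(-e^{6z}/(1024s)\big)\le n^{-2}.
\]
If $v\in U'$, bound $S_v$ from above by the corresponding count for $Q\setminus\{v\}$. This
multiplies the mean by $e^{20z/(p|U|)}$, which adds at most $80z\sqrt q\,e^{-9z}\le\eta$. So
\eqref{chernoff} shows that $v\notin Y$ with probability at most $n^{-2}$. Finally, $|Q|\le40z/p$
with probability at least $1/2$. Using \eqref{xibound} again, some outcome has $|Q|\le40z/p$,
$U'\subseteq Y$, and $|Y|\le|U|+Pe^{6z}\le Pe^{12z}$. This $Y$ belongs to $\mathcal C_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $h=p^{-1}\log n$ and $m_0=\lceil2000h\rceil\le m$. We bound the number $N$ of independent
$m_0$-sets in $G$ by the argument of \cite[Section~4]{Y}, where the averaging in Step~2 is credited
to Shangguan.

\textbf{Step 1.} Given an independent $m_0$-set $I$, run the Kleitman--Winston algorithm~\cite{KW}.
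Start with $U=V$ and $F=\emptyset$. While $U$ is not sparse, take the first vertex $v$ of maximum
degree in $G[U]$ and delete it from $U$. If $v\in I$, also add $v$ to $F$ and delete its neighbors
from $U$. The final set $U=U(F)$ is determined by $F$, contains $I\setminus F$, and has no neighbor
in $F$. Each addition to $F$ removes at least a $p/40$ fraction of $U$, so $|F|\le41h\le m_0/2$.

Let $z_0=\lceil\log\log q\rceil$, and let $z(F)$ be the least integer $z\ge z_0$ with
$|U(F)|\ge Pe^{-z}$. Then $|U(F)|\le2Pe^{z_0-z(F)}$.

\textbf{Step 2.} Fix $g$, $z$, and a nonempty $Y\in\mathcal C_z$. Consider the sets $F$ with $|F|=g$,
$z(F)=z$, and $|Y\cap U(F)|\ge Pe^{-8z}$. Draw $\lceil4h\rceil$ independent uniform vertices of $Y$,
and let $R$ be the set of vertices adjacent to none of them. For each such $F$, all the draws lie in
$U(F)$ with probability at least $e^{-100zh}$, and then $F\subseteq R$. Conditional on this event,
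\eqref{expand} and a union bound give $|R|\le4Pe^{8z}$ with probability at least
$1-ne^{-2h}\ge1/2$. By averaging, there are at most $2e^{100zh}(4Pe^{8z})^g/g!$ such sets $F$.

\textbf{Step 3.} By Lemma~\ref{locate}, every $F$ is counted in Step~2. Therefore
\begin{align*}
N&\le\sum_{z\ge z_0}\ \sum_{g\le41h}2e^{150zh}\,\frac{(4Pe^{8z})^g}{g!}\,
\frac{(2Pe^{z_0-z})^{m_0-g}}{(m_0-g)!}\\
&\le\frac{(6P)^{m_0}}{m_0!}\sum_{z\ge z_0}e^{500zh-(z-z_0)m_0/2}
\le2\Big(\frac{6eP}{m_0}\Big)^{m_0}e^{z_0m_0/4}.
\end{align*}
As in~\cite{AR}, superimpose $G$ and a randomly relabeled copy of $G$. Since
$P^2/(nm_0)=1/(pm_0)\le1/\log n$, the expected number of $m_0$-sets independent in both is
\[
\frac{N^2}{\binom n{m_0}}\le4\left(\frac{36e^2\sqrt{e\log q}}{\log n}\right)^{m_0}<1.
\]
Hence $r_2(K_{2,t};K_m)>n=q^2/s\gg m^2t/\log^2m$.
\end{proof}

\section{Independent sets and moments of the codegree}\label{secmoments}

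In this section we prove Theorem~\ref{moments}. The letter $C$ denotes constants that depend only on
$\kappa$ and may change from line to line. Since $\alpha(G)\ge1$, we may assume that $\gamma$ is
small in terms of $\kappa$. Let $V=V(G)$, let $\mu$ be uniform on $V$, and let $A$ be the adjacency
matrix with ones on the diagonal. Thus $X=\langle A_y,A_z\rangle_\mu$. Put
\[
  \eps=\kappa^2/10,\qquad\ell=\log(1/\gamma),
\]
and let $j$ be the largest even integer not exceeding $\eps\ell/10$.

The plan is to keep weights $w$ on the vertices that can still be added to an independent set. When
$x$ is added, we multiply each $w_y$ by $1-B_y(x)$, where $B$ is a centered version of $A$ with
nearly orthogonal rows. This removes almost all the weight from $N[x]$. We maximize the total weight
minus some penalties. One penalty keeps most pairs of rows nearly orthogonal. Another, an entropy,
keeps pairs with large codegree exponentially rare. Each of the two is used to bound the growth of
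the other. For related uses of vertex weights, see Martinsson and Steiner~\cite{MS} and the
variational argument in~\cite{O2}.

\subsection{Centering the adjacency matrix}

\begin{lemma}\label{center}
There are a matrix $B$ with entries in $[-1/2,1]$ and a set $V_0$ with $\mu(V_0)\ge1/2$ such that
$H=A-B$ has entries in $[0,1]$ and
\begin{enumerate}
\item[(i)] $\sum_{y\in V_0}\mu_y\langle H_y,H_y+A_y\rangle_\mu\le18\gamma$,
\item[(ii)] $\|\,|B|\,\|_{i,\mu}^2\le5i\gamma$ for every even $i\ge2$,
\item[(iii)] $\|B\|_{j,\mu}^2\le\gamma^{1+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, lengths and inner products of rows are taken in $L^2(\mu)$.

\textbf{Step 1: the partition.} For nonempty $S\subseteq V$, let $a_S$ be the average of the rows
$A_y$ with $y\in S$. Then $\|a_S\|^2$ is the average of $X$ over $S\times S$, so H\"older's
inequality gives $\|a_S\|^2\le\gamma\mu(S)^{-2/K}$.

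As long as the set of unused vertices has measure at least $1/2$, remove from it a subset $S$
maximizing $(\gamma+\|a_S\|^2)\mu(S)^{4/K}$, and call $S$ a \emph{part}. Let $V_0$ be the union of
the parts. Comparing $S$ with the set of all unused vertices gives
$\gamma2^{-4/K}\le2\gamma\mu(S)^{2/K}$. Hence every part has $\|a_S\|^2\le3\gamma$.

Let $S'$ be a subset of a part $S$ with $q=|S'|/|S|\in(0,1)$. By maximality,
\begin{align*}
q\|a_{S'}-a_S\|^2&\le q\|a_{S'}\|^2+(1-q)\|a_{S\setminus S'}\|^2-\|a_S\|^2\\
&\le4\gamma\big(q^{1-4/K}+(1-q)^{1-4/K}-1\big)\le4\gamma q\big(q^{-4/K}-1+4/K\big).
\end{align*}
With $\tau=20\gamma/\sqrt K$, it follows that
\begin{equation}\label{regular}
\|a_{S'}-a_S\|^2\le\tau\qquad\text{whenever }S'\subseteq S\text{ and }|S'|\ge e^{-\sqrt K}|S|.
\end{equation}

For $y$ in a part $S$, put $B_y(x)=A_y(x)-a_S(x)$ if $a_S(x)\le1/2$, and $B_y(x)=0$ otherwise. For
$y\notin V_0$, put $B_y=0$. The entries of $B$ and $H$ lie in the stated ranges. For $y\in S$ we have
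$H_y\le2a_S$, so the average of $\langle H_y,H_y+A_y\rangle$ over $S$ is at most $6\|a_S\|^2$. This
proves (i). Also $|B_y|\le A_y+a_S$, so
$\|\,|B|\,\|_{i,\mu}\le\|A\|_{i,\mu}+\sqrt{3\gamma}$. This proves (ii), and shows that
\begin{equation}\label{highmoment}
\|B\|_{i,\mu}^2\le8\gamma\qquad\text{for even }i\le K.
\end{equation}

Let $v$ be a unit vector. The average of $B_y$ over $S'\subseteq S$ has length at most
$\|a_{S'}-a_S\|$. By \eqref{regular}, fewer than $e^{-\sqrt K}|S|$ vertices $y\in S$ have
$\langle B_y,v\rangle>\sqrt\tau$. The same holds for $-v$, and $\|B_y\|\le1$. Therefore
\begin{equation}\label{subgauss}
\E_y\langle B_y,v\rangle^{2i}\le\tau^i+2e^{-\sqrt K}\le(2\tau)^i\qquad(1\le i\le j).
\end{equation}

\textbf{Step 2: the moment bound.} We deduce (iii) from \eqref{highmoment} and \eqref{subgauss} by a
tensor power argument related to Welch's bound~\cite{W}. Write the rows as real vectors $b_y$ in an
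orthonormal basis, and extend the dot product bilinearly to complex vectors. By Minkowski's
inequality, \eqref{subgauss} gives $\E_y|b_y\cdot v|^{2i}\le(2\tau)^i$ for complex unit vectors too.
Put
\[
P(v)=\E_z(b_z\cdot v)^j,\qquad\delta_0=\|B\|_{j,\mu}^2,\qquad r=\lfloor K/j\rfloor,\qquad J=jr\ge K/2.
\]
Then $\E_yP(b_y)=\delta_0^j$.

A standard complex Gaussian vector $g$ satisfies
$\E[(b\cdot g)^i(b'\cdot\bar g)^i]=i!\,(b\cdot b')^i$ for real $b,b'$. The powers $(b\cdot g)^J$ span
the homogeneous polynomials of degree $J$, so $J!\,P(b_y)^r=\E[P(g)^r(b_y\cdot\bar g)^J]$. Average
over $y$, and use Jensen's inequality, Cauchy--Schwarz, and \eqref{highmoment}. This gives
$J!\,\delta_0^J\le\|P(g)\|_{2r}^r\,(J!\,(8\gamma)^J)^{1/2}$, and so
\begin{equation}\label{welch}
\delta_0^2\le\frac{8e\gamma}J\,\|P(g)\|_{2r}^{2/j}.
\end{equation}

For $0\le i\le j$, let $T_i(g)=\sup_{\|v\|\le1}|\E_z(b_z\cdot v)^i(b_z\cdot g)^{j-i}|$. This is at
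most the Euclidean length of the tensor $\E_z\,b_z^{\otimes i}(b_z\cdot g)^{j-i}$, whose mean square
is $(j-i)!\,\delta_0^j$. Cauchy--Schwarz in $z$ gives the second bound
$\E T_i^2\le(j-i)!\,(2\tau)^i$. By Markov's inequality, the set $\mathcal G$ on which
\[
  T_i^2\le2(j+1)!\,\min\{\delta_0^j,(2\tau)^i\}\qquad\text{for all }0\le i\le j
\]
has Gaussian measure at least $1/2$. Let $g_0$ be a point of $\mathcal G$ nearest to $g$, at distance
$d$. Gaussian concentration gives $\|d\|_{2J}\le C\sqrt J$. Expanding $P$ about $g_0$ gives
$|P(g)|\le\sum_i\binom jid^iT_i(g_0)$. Substituting into \eqref{welch} and writing $\beta=1-i/j$, we
find that for some $\beta\in[0,1]$,
\[
  \delta_0^2\le Cj\gamma J^{-\beta}\min\{\delta_0,\tau^{1-\beta}\}.
\]
If $\beta\ge\kappa/8$, then $\delta_0\le C\ell\gamma^{1+\kappa^2/8}$. Otherwise
$\tau^{1-\beta}\le C\gamma^{(1+\kappa/2)(1-\kappa/8)}\le C\gamma^{1+\kappa/4}$, and
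$\delta_0\le C\ell\gamma^{1+\kappa/8}$. In both cases (iii) holds.
\end{proof}

Fix $B$, $H$, and $V_0$ for the rest of the section.

\subsection{A Gaussian entropy}

Put $f_y(s)=|B_y(s)|$. Adjoin an extra index $*$ with $B_*=f_*=0$, and write $V^*=V\cup\{*\}$. Let
$u\ne0$ be nonnegative weights on $V^*$ and let $v$ be nonnegative weights on $V$. When $u$ is
specified only on $V$, we take $u_*=1$. Let $g_s$, for $s\in V$, be independent real Gaussians with
mean zero and variance $v_s$, and define
\[
L_y=\exp\sum_s\Big(f_y(s)g_s-\tfrac12f_y(s)^2v_s\Big),\qquad Z=\sum_{y\in V^*}u_yL_y,\qquad
D(u,v)=\E[Z\log Z].
\]
Let $\pi_y=u_yL_y/Z$. For a function $F$ of $y_1,\dots,y_r\in V^*$, write
\[
  [F]=\E\Big(Z\sum_{y_1,\dots,y_r}\pi_{y_1}\cdots\pi_{y_r}F(y_1,\dots,y_r)\Big).
\]
This is unchanged by permuting the variables or adding unused ones. Since $\E L_y=1$, a function of
one variable has $[F]=\sum_yu_yF(y)$. Inside brackets we abbreviate $f_{y_a}$ to $f_a$.

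The following formulas are familiar from the study of Gaussian channels~\cite{GSV} and stochastic
localization~\cite{E}. We write $\partial_s$ for $\partial/\partial v_s$.

\begin{lemma}\label{calculus}
We have $\partial D/\partial u_y=\E[L_y(1+\log Z)]$, and
\begin{align}
\partial_sD&=\tfrac12[f_1(s)f_2(s)]\ge0,\label{d1}\\
u_y\frac{\partial}{\partial u_y}\partial_sD
&=\big[1_{y_1=y}\big(f_1(s)f_2(s)-\tfrac12f_2(s)f_3(s)\big)\big],\label{dmixed}\\
\partial_s[F]&=\Big[F\cdot\Big(\sum_{a<b\le r}f_af_b-(r-1)\sum_{a\le r}f_af_{r+1}
+\binom r2f_{r+1}f_{r+2}\Big)(s)\Big],\label{dF}\\
\partial_s\partial_{s'}D&=\tfrac12\E\big(Z\operatorname{Cov}_{y\sim\pi}(f_y(s),f_y(s'))^2\big)\ge0.
\label{d2}
\end{align}
\end{lemma}

\begin{proof}
The first formula is immediate. For the functions $\varphi$ of $L=(L_y)$ that occur here, Gaussian
integration by parts gives
\[
\partial_s\E\varphi(L)=\tfrac12\E\sum_{y,z}f_y(s)f_z(s)L_yL_z
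\frac{\partial^2\varphi}{\partial L_y\partial L_z}.
\]
Let $\bar f=\sum_y\pi_yf_y$. Taking $\varphi=Z\log Z$ gives $\partial_sD=\frac12\E(Z\bar f(s)^2)$,
which is \eqref{d1}. Differentiating this in $u_y$ gives \eqref{dmixed}. Taking
$\varphi=Z^{1-r}L_{y_1}\cdots L_{y_r}$ gives \eqref{dF}. Once $y_{r+1}$ and $y_{r+2}$ are averaged
out, the factor multiplying $F$ in \eqref{dF} is $\sum_{a<b\le r}(f_a-\bar f)(s)\,(f_b-\bar f)(s)$.
Applying this with $r=2$ to \eqref{d1} gives \eqref{d2}.
\end{proof}

When $u_*=1$ we have $Z\ge1$, so $D$ is nonnegative and increasing in $u$ and $v$. Given weights $w$
on $V$, put $c^+_{yz}=\langle f_y,f_z\rangle_w$. Let $F_y(\lambda)\ge1$ be the value of
$\partial D/\partial u_y$ at $(u,v)=(w,\lambda w)$. These derivatives control the tail of $c^+$.

\begin{lemma}\label{tail}
Let $y\in V$ and $Y\subseteq V$ satisfy $w(Y)>0$ and $c^+_{yz}\ge a$ for all $z\in Y$. Then for
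$\lambda>0$,
\[
  2\log w(Y)\le-\lambda a+F_y(\lambda)+\sum_{z\in Y}\frac{w_z}{w(Y)}F_z(2\lambda).
\]
\end{lemma}

\begin{proof}
Take $v=\lambda w$. Let $Z_Y=\sum_{z\in Y}w_zL_z/w(Y)$ and $h(\lambda)=\E[Z_Y\log Z_Y]$. The
function $h$ is nonnegative because $\E Z_Y=1$, and convex by \eqref{d2}. Since $Z\ge w(Y)Z_Y$,
\begin{equation}\label{tail1}
h(2\lambda)\le\sum_{z\in Y}\frac{w_z}{w(Y)}F_z(2\lambda)-\log w(Y).
\end{equation}
Tilting the Gaussian measure by $L_y$ shifts $g_s$ by $v_sf_y(s)$, which multiplies $L_z$ by
$\exp(\lambda c^+_{yz})$. Hence
\begin{equation}\label{tail2}
F_y(\lambda)\ge\lambda a+\log w(Y)+\E\log Z_Y.
\end{equation}

Write $g_s=\sqrt{v_s}\,\xi_s$ with $\xi$ standard Gaussian. Then $\psi(\xi)=\log Z_Y$ is convex in
$\xi$. Let $\xi'$ have density $Z_Y$ with respect to the law of $\xi$. Talagrand's transportation
inequality~\cite{T} states that $\xi$ and $\xi'$ can be coupled so that $\E\|\xi-\xi'\|^2$ is at most
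twice the relative entropy, which here is $h(\lambda)=\E\psi(\xi')$. By convexity,
\[
  \psi(\xi)\ge\psi(\xi')-\tfrac12\|\xi-\xi'\|^2-\tfrac12\|\nabla\psi(\xi')\|^2.
\]
Moreover $\frac12\E\|\nabla\psi(\xi')\|^2=\lambda h'(\lambda)$ by \eqref{d1}. So
$\E\log Z_Y\ge-\lambda h'(\lambda)\ge-h(2\lambda)$. Combine this with \eqref{tail1} and
\eqref{tail2}.
\end{proof}

\subsection{An extremal weighting}

For $0\le\sigma\le\eps/2$, let $\delta=2\gamma^{1+\eps-\sigma}$, so that
$\gamma^2\le\delta\le2\gamma^{1+\eps/2}$. Let $\rho(x)=\max\{1-x,0\}^{2/\eps}$. For nonnegative
weights $w$ on $V$, write $W=w(V)$ and $D_\theta(w)=D(w,\theta w/(30\gamma))$, and define
\begin{gather*}
Q(w)=\sum_{y,z}w_yw_z\big(\gamma+H_y(z)^2+H_y(z)A_y(z)\big),\qquad\Phi(w)=\|B\|_{j,w}^{2j},\\
\Theta(w)=\int_0^1\rho(\theta+\sigma)D_\theta(w)\,d\theta,\qquad
\Psi_\sigma(w)=W-\frac{Q(w)}{100\gamma}-\frac{\Theta(w)}{100}-\frac{\Phi(w)}{\delta^j}.
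\end{gather*}
The penalties $Q$, $\Theta$, and $\Phi$ are nonnegative and increasing in $w$. Also $\Psi_\sigma$ is
increasing in $\sigma$, and $\Psi_\sigma\le W-W^2/100\le25$.

Consider first the restriction $w$ of $\mu$ to $V_0$, with $\sigma=0$. Lemma~\ref{center} gives
$Q\le19\gamma$ and $\Phi/\delta^j\le2^{-j}$. For $\theta\le1$, part (ii) and the inequality
$e^x\le2\cosh x$ give
\[
D_\theta\le\E Z^2\le3+\sum_{y,z}w_yw_ze^{c^+_{yz}/(30\gamma)}
\le3+2\sum_{i\ge0\text{ even}}(e/6)^i\le6.
\]
Hence $\Psi_0(w)\ge1/4-2^{-j}\ge1/5$.

Write $\alpha=\alpha(G)$. Call $(I,w)$ \emph{admissible} if $I$ is an independent set and $w$
vanishes on $N[x]$ for every $x\in I$. Let $M(\sigma)$ be the maximum of
\[
  \Psi_\sigma(w)+\frac{|I|}{10\alpha}
\]
over admissible pairs. The maximum is attained, and $M$ is nondecreasing with values in $[1/5,26]$.
So there is $\sigma\in(0,\eps/2)$ at which $M$ is differentiable and $M'(\sigma)\le52/\eps$.
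\emph{Fix this $\sigma$ and a maximizing pair $(I,w)$.} From now on, vertices are taken from the
support of $w$. Put $c_{yz}=\langle B_y,B_z\rangle_w$.

We have $W\ge\Psi_\sigma(w)\ge1/10$. We also have $\partial\Psi_\sigma(w)/\partial\sigma\le
M'(\sigma)$, which gives
\begin{equation}\label{time}
j\ell\,\Phi\le C\delta^j,\qquad\int_0^1|\rho'(\theta+\sigma)|D_\theta\,d\theta\le C.
\end{equation}
For each $y$ in the support, $\partial\Psi_\sigma/\partial w_y=0$. The derivatives of the three
subtracted terms are nonnegative, so each is at most $1$. Consequently
\begin{gather}
W\le50,\qquad\langle H_y,H_y\rangle_w+\langle H^T_y,H^T_y\rangle_w\le100\gamma,\qquad Q\le C\gamma,
\label{rowsH}\\
\sum_zw_zc_{yz}^j\le\delta^j,\qquad\int_0^{1/4}F_y\Big(\frac\theta{30\gamma}\Big)\,d\theta\le C.
\label{rowsB}
\end{gather}
Apply Lemma~\ref{tail} with $\lambda=\theta/(30\gamma)$ and average over $1/16\le\theta\le1/8$. By
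\eqref{rowsB}, for all $a\ge0$,
\begin{equation}\label{exptail}
\sum_{y,z:\ c^+_{yz}\ge a}w_yw_z\le Ce^{-a/(C\gamma)}.
\end{equation}

The symmetric matrix $A^+=A+H+H^T=B+2H+H^T$ dominates both $|B|$ and $|B|^T$. Put
$d_{yz}=\langle A^+_y,A^+_z\rangle_w$, so that $|c_{yz}|\le c^+_{yz}\le d_{yz}\le C$. By
\eqref{rowsH}, \eqref{rowsB}, and the triangle inequality, there is a constant $C_0$ with
\begin{equation}\label{dnorm}
\Big(\sum_{y,z}w_yw_zd_{yz}^j\Big)^{1/j}=\|A^+\|_{j,w}^2\le C_0\gamma.
\end{equation}
Let $\Lambda=\gamma^{-20/j}$, which is at most $C$ by the choice of $j$. Call $(y,z)$ \emph{bad} if
$|c_{yz}|>\Lambda\delta$ or $d_{yz}>\Lambda C_0\gamma$. Markov's inequality gives
\begin{equation}\label{bad}
\sum_{(y,z)\text{ bad}}w_yw_z\le C\gamma^{20}.
\end{equation}

For a vertex $x$, define $w^x_y=w_y(1-B_y(x))\ge0$. For a function $\Gamma$ of the weights, put
\[
  \cR\Gamma=\sum_xw_x\Big(\Gamma(w^x)-\Gamma(w)-\nabla\Gamma(w)\cdot(w^x-w)\Big).
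\]
The next two lemmas are proved in Section~\ref{secremainder}.

\begin{lemma}\label{RPhi}
$\cR\Phi\le C\gamma\delta^j$.
\end{lemma}

\begin{lemma}\label{RTheta}
$\cR\Theta\le C\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{moments}]
Since $Q$ is quadratic, $\cR Q$ is obtained from $Q$ by multiplying the term indexed by $(y,z)$ by
$c_{yz}$. So $\cR Q\le\Lambda\delta Q+C\gamma^{20}\le C\gamma^2$. Also $\cR W=0$. Together with
Lemmas~\ref{RPhi} and~\ref{RTheta}, this gives $\cR\Psi_\sigma\ge-C\gamma$.

For $x$ in the support of $w$, add $x$ to $I$ and set $w^x$ to zero on $N[x]$. The resulting pair is
admissible. Setting these weights to zero increases no penalty, and it lowers the total weight by
$\sum_yw_yA_y(x)H_y(x)$. By maximality,
\[
  \Psi_\sigma(w^x)-\sum_yw_yA_y(x)H_y(x)+\frac1{10\alpha}\le\Psi_\sigma(w).
\]
Multiply by $w_x$ and sum. The gradient of $\Psi_\sigma$ vanishes on the support of $w$, so
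\[
  \frac1{100\alpha}\le\frac W{10\alpha}\le Q-\cR\Psi_\sigma\le C\gamma.\qedhere
\]
\end{proof}

\subsection{The two remainder estimates}\label{secremainder}

Both proofs use a nonnegative second derivative, which allows us to replace the signed codegrees
$c_{ss'}$ by their typical upper bound $\Lambda\delta$.

\begin{proof}[Proof of Lemma~\ref{RPhi}]
Given $x,y,z$ and a matrix $U$, put $\Delta_U=-\sum_sw_sB_y(s)B_z(s)U_s(x)$. Abbreviate
$\Delta=\Delta_B$, $c=c_{yz}$, $a=B_y(x)$, and $b=B_z(x)$. Passing from $w$ to $w^x$ changes $c$ to
$c+\Delta$. Let
\[
  R(\Delta)=(c+\Delta)^j-c^j-jc^{j-1}\Delta\ge0.
\]
Then $\cR\Phi$ is the sum, with weights $w_xw_yw_z$, of
\[
  (1-a)(1-b)R(\Delta)+abc^j+(ab-a-b)jc^{j-1}\Delta.
\]
Since $|abjc^{j-1}\Delta|\le a^2b^2c^j+j^2c^{j-2}\Delta^2$, this is at most
\begin{equation}\label{fourterms}
3R(\Delta)+j^2c^{j-2}\Delta^2+2|ab|c^j-(a+b)jc^{j-1}\Delta.
\end{equation}
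By \eqref{time}, it is enough to show that each of the four terms contributes at most
$C\gamma(j\ell\Phi+\delta^j)$.

\textbf{Step 1: the last two terms.} The third term contributes
$2\sum_{y,z}w_yw_zc^+_{yz}c_{yz}^j$. By \eqref{exptail}, for a suitable constant $C_1$ the pairs with
$c^+_{yz}\ge C_1j\ell\gamma$ have total weight at most $\gamma^{4j}$. They contribute at most
$C^j\gamma^{4j}\le\gamma\delta^j$. The other pairs contribute at most $2C_1j\ell\gamma\Phi$.

For the fourth term, note that $\sum_xw_xa\Delta=-\sum_sw_sB_y(s)B_z(s)c_{ys}$. By \eqref{rowsB}, the
vertices $s$ with $|c_{ys}|>\Lambda\delta$ have weight at most $\gamma^{20}$. So this sum has
absolute value at most $\Lambda\delta d_{yz}+C\gamma^{20}$. The same holds with $b$ in place of $a$.
By H\"older's inequality and \eqref{dnorm}, the fourth term contributes at most
\[
  Cj\gamma\delta\,\Phi^{1-1/j}\le C\gamma(j\Phi+\delta^j).
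\]

\textbf{Step 2: a bound on $R$.} Write $B=U/2-U'/4$, where $U=2\max\{B,0\}$ and $U'=4\max\{-B,0\}$
have entries in $[0,2]$. We claim that
\begin{equation}\label{scalar}
R(\Delta)\le j^27^jc^{j-2}\Delta^2+R(\Delta_U)+R(\Delta_{U'}).
\end{equation}
If $|\Delta|\le6|c|$, this follows from Taylor's theorem. Otherwise one of $\Delta_U$ and
$\Delta_{U'}$ has absolute value at least $\frac43|\Delta|\ge|\Delta|+2|c|$. By symmetry assume
$c\ge0$. Then $R(\Delta)\le R(|\Delta|)\le R(-|\Delta|-2c)$, and $R$ is convex with its minimum at
zero. The claim follows.

\textbf{Step 3: the first two terms.} Let $T(s_1,\dots,s_j)=\sum_yw_yB_y(s_1)\cdots B_y(s_j)$, and put
\begin{align*}
\Omega(s,s')&=\sum_{y,z}w_yw_zc_{yz}^{j-2}B_y(s)B_z(s)B_y(s')B_z(s')\\
&=\sum_{s_3,\dots,s_j}w_{s_3}\cdots w_{s_j}T(s,s',s_3,\dots,s_j)^2.
\end{align*}
The second form shows that $\Omega\ge0$. The first, with \eqref{rowsB} and H\"older's inequality,
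shows that $\Omega\le C\delta^{j-2}$. Also $\sum_{s,s'}w_sw_{s'}\Omega(s,s')=\Phi$. Hence, by
\eqref{bad},
\begin{equation}\label{variance}
\sum_{x,y,z}w_xw_yw_zc^{j-2}\Delta^2=\sum_{s,s'}w_sw_{s'}\Omega(s,s')c_{ss'}
\le\Lambda\delta\Phi+C\gamma^{20}\delta^{j-2}.
\end{equation}
We have $7^j\le\gamma^{-\eps/5}$ and $\gamma^2\le\delta\le2\gamma^{1+\eps/2}$. So even after
multiplication by $j^27^j$, the right side of \eqref{variance} is at most $\gamma(\Phi+\delta^j)$.

It remains to treat $R(\Delta_U)$; the argument for $U'$ is identical. Expanding as in \eqref{norm}
and writing $q_i=U_{s_i}(x)$, we have
\[
\sum_{y,z}w_yw_zR(\Delta_U)=\sum_{s_1,\dots,s_j}w_{s_1}\cdots w_{s_j}T(s_1,\dots,s_j)^2
\Big(\prod_i(1-q_i)-1+\sum_iq_i\Big).
\]
The last factor equals $\sum_iq_i\big(1-\prod_{i'<i}(1-q_{i'})\big)$. Because every $q_i$ lies in
$[0,2]$, this is at most $\sum_{i'<i}q_iq_{i'}$. Summing over $x$ and using \eqref{bad}, we obtain
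\[
\sum_{x,y,z}w_xw_yw_zR(\Delta_U)\le8j^2\sum_{s,s'}w_sw_{s'}\Omega(s,s')d_{ss'}
\le Cj^2\gamma\Phi+Cj^2\gamma^{20}\delta^{j-2}.
\]
Since $j\le\ell$, this is at most $C\gamma(j\ell\Phi+\delta^j)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{RTheta}]
Fix $\theta\in(0,1]$ and let $\lambda=\theta/(30\gamma)$. Primes on $D_\theta$ denote derivatives in
$\theta$. By Lemma~\ref{calculus}, $0\le D'_\theta\le C/\gamma$ and $D''_\theta\ge0$. Steps~1 and~2
will show that
\begin{equation}\label{pde}
\cR D_\theta\le C\gamma D'_\theta+C\delta D''_\theta+C\gamma^{17}.
\end{equation}

\textbf{Step 1: comparing brackets.} Fix $x$. For $0\le\eta\le1$, let
$v^\eta_s=\lambda w_s(1-\eta B_s(x))$, and let $[\,\cdot\,]_\eta$ be the bracket at $(w,v^\eta)$. Put
$\dot u=w^x-w$ and $\dot v=\lambda\dot u$. For any $y$ and $z$,
\begin{equation}\label{overlap}
\sum_s|\dot v_s|f_y(s)f_z(s)\le\lambda\sum_sw_s|B_s(x)|f_y(s)\le\lambda d_{xy}.
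\end{equation}
This is at most $C$ unless $(x,y)$ is bad, and it is always at most $C/\gamma$. The left side is zero
if $y=*$. Let $\omega_x$ be the total weight of the vertices $y$ for which $(x,y)$ is bad.

Suppose that $F$ is a function of at most four variables with $0\le F\le C\gamma^{-2}$. By \eqref{dF}
and \eqref{overlap}, $\frac d{d\eta}[F]_\eta\le C[F]_\eta+C\gamma^{-3}\omega_x$. Gr\"onwall's
inequality gives
\begin{equation}\label{stable}
[F]_\eta\le C[F]_0+C\gamma^{-3}\omega_x\qquad(0\le\eta\le1).
\end{equation}
By \eqref{bad}, the last term contributes at most $C\gamma^{17}$ when summed with weights $w_x$. We
also record from \eqref{d1} that
\begin{equation}\label{energy}
\sum_sw_s[f_1(s)f_2(s)]_0=60\gamma D'_\theta.
\end{equation}

\textbf{Step 2: splitting the remainder.} We have $\cR D_\theta=\sum_xw_x(R_1+R_2+R_3)$, where
\begin{align*}
R_1&=D(w^x,v^1)-D(w,v^1)-\nabla_uD(w,v^1)\cdot\dot u,\\
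R_2&=\big(\nabla_uD(w,v^1)-\nabla_uD(w,v^0)\big)\cdot\dot u,\\
R_3&=D(w,v^1)-D(w,v^0)-\nabla_vD(w,v^0)\cdot\dot v.
\end{align*}

For $R_1$, let $\tilde Z$ be the value of $Z$ when $u=w^x$. Then
$|\tilde Z-Z|\le Z\sum_y\pi_yf_y(x)$, and so
\[
R_1=\E\big(\tilde Z\log(\tilde Z/Z)-\tilde Z+Z\big)\le\E\big((\tilde Z-Z)^2/Z\big)\le[f_1(x)f_2(x)]_1.
\]
By \eqref{stable} and \eqref{energy}, $\sum_xw_xR_1\le C\gamma D'_\theta+C\gamma^{17}$.

For $R_2$, formula \eqref{dmixed} gives $R_2\le\int_0^1[F^x]_\eta\,d\eta$, where
\[
  F^x=\lambda f_1(x)\sum_sw_s|B_s(x)|\big(f_1(s)f_2(s)+f_2(s)f_3(s)\big).
\]
Now $\sum_xw_xF^x=\lambda\sum_sw_sc^+_{y_1s}(f_1(s)f_2(s)+f_2(s)f_3(s))$, and
$\lambda c^+_{y_1s}\le C$ unless $(y_1,s)$ is bad. By \eqref{bad}, \eqref{stable}, and
\eqref{energy}, $\sum_xw_xR_2\le C\gamma D'_\theta+C\gamma^{17}$.

For $R_3$, formula \eqref{d2} gives
\[
\frac{d^2}{d\eta^2}D(w,v^\eta)
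=\frac18\Big[\Big(\sum_s\dot v_s\big(f_1(s)-f_2(s)\big)\big(f_3(s)-f_4(s)\big)\Big)^2\Big]_\eta.
\]
The function in the bracket is a square, so \eqref{stable} applies without losing the signs of
$\dot v$. Taylor's theorem then gives
\[
  R_3\le C\sum_{s,s'}\dot v_s\dot v_{s'}\,\partial_s\partial_{s'}D(w,v^0)+C\gamma^{-3}\omega_x.
\]
We have $\sum_xw_x\dot v_s\dot v_{s'}=\lambda^2w_sw_{s'}c_{ss'}$ and
$0\le\partial_s\partial_{s'}D\le C$. Bounding $c_{ss'}$ by $\Lambda\delta$ on the pairs that are not
bad, we find that $\sum_xw_xR_3\le C\delta\theta^2D''_\theta+C\gamma^{17}$. This proves \eqref{pde}.

\textbf{Step 3: integrating.} All integrals below are over $0\le\theta\le1$, with $\rho$ and $\rho'$
evaluated at $\theta+\sigma$. Since $D_0\ge0$ and $D'_0\ge0$, integration by parts and \eqref{time}
give
\[
\int\rho D'_\theta\le\int|\rho'|D_\theta\le C,\qquad\int\rho D''_\theta\le\int|\rho'|D'_\theta.
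\]
Separating the cases $1-\theta-\sigma\ge\delta/\gamma$ and $1-\theta-\sigma<\delta/\gamma$ shows that
\[
  \delta|\rho'|\le C\gamma\rho+C\gamma(\delta/\gamma)^{2/\eps}\le C\gamma\rho+C\gamma^2.
\]
As $D'_\theta\le C/\gamma$, it follows that $\delta\int\rho D''_\theta\le C\gamma$. Integrating
\eqref{pde} against $\rho$ now gives $\cR\Theta\le C\gamma$.
\end{proof}

\section{Conclusion and open problems}\label{secopen}

\begin{itemize}
\item We have not determined $r_1(K_{2,t};K_m)$ when $t$ is much smaller than $\log m$. Erd\H{o}s
conjectured that $r(C_4,K_m)=O(m^{2-c})$ for some $c>0$, which would mean that the lower bound in
Theorem~\ref{main} does not extend to this case.

\item Theorem~\ref{main} shows that $r_1(K_{2,t};K_m)$ has order $mt$ exactly when
$\log t\gg\sqrt m$. Is it equal to $(m-1)(t+1)+1$ once $t\ge e^{C\sqrt m}$? The result of Fox, He,
and Wigderson~\cite{FHW} gives equality when $t$ is doubly exponential in $m$.

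\item Fix $a>0$, and let $G$ be an $n$-vertex graph with maximum degree $\Delta\ge n/\log^an$ and
maximum codegree $\Delta_2$. Theorem~\ref{moments} and the computation leading to \eqref{Xbound} give
\[
  \alpha(G)\ge\frac{c_a\,n}{\Delta_2+\Delta/\log n}.
\]
For these graphs, this is the independent set form of Vu's conjecture~\cite{V} up to a constant
factor. Does the same bound, with $\log\Delta$ in place of $\log n$, hold at every density?
\end{itemize}

\end{document}
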